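\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cone}[1]{\langle #1\rangle}

\begin{document}

\title{Strong factorization with unit weights, and Kummer blowings up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, Oda's strong factorization conjecture becomes true after a finite extension of the ring of integers: two unimodular fans with the same support have a common refinement by star subdivisions all of whose weights are units of a real number field.

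The same argument gives strong factorization of toric birational maps by ordinary blowings up and root stacks of orders prime to a given integer $m$, provided that the primes dividing $m$ exceed a constant depending only on the dimension and the number of rays. In characteristic larger than this constant, the factorization stays within Deligne--Mumford stacks.

The weights cannot be restricted at will. For every prime $\ell\ge5$, strong factorization by toric blowings up and $\ell$-th root stacks fails for orbifold surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Root stacks and Kummer blowings up allow one to carry out constructions in birational geometry that are out of reach of ordinary blowings up, see \cite{Bergh,ATW}. This paper asks how much of this extra freedom is needed for strong factorization.

Oda's conjecture \cite{Oda} predicts that two unimodular fans with the same support have a common refinement, reached from each of them by repeatedly inserting the sum of the generators of a cone. Our first result says that this holds after a finite extension of $\ZZ$.

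\begin{theoremintro}[{See Corollary \ref{potential}}]
Let $S$ and $T$ be unimodular fans in $\ZZ^d$ with the same support. There are a number field $F\subset\RR$ and a fan $W$ obtained from each of $S$ and $T$ by a sequence of star subdivisions such that

(i) every cone of every intermediate fan is generated by part of a basis of $\cO_F^d$,

(ii) every subdivision inserts a vector $e_1+\dots+e_k$, where $e_1,\dots,e_k$ is part of a basis of $\cO_F^d$ and generates a cone of the current fan.
\end{theoremintro}

Over $\ZZ$, the weak form of the conjecture is due to W{\l}odarczyk \cite{Wlodarczyk} and Morelli \cite{Morelli}, and its local form to Karu \cite{Karu}. Tschinkel and Zhang \cite{TZ} recently settled dimension three. In arbitrary dimension, Adiprasito and Pak \cite{AP} proved the weighted form, in which one may insert any rational point. Their theorem imposes no arithmetic condition on the weights or on the multiplicities of the intermediate cones. We show that both can be taken to be units in any Bezout subring $R\subset\RR$ with enough units, see Theorem~\ref{main}. The case $R=\QQ$ is the weighted conjecture. Semilocal rings of rational numbers give the following geometric statement.

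\begin{theoremintro}[{See Theorem \ref{tame}}]
There is a computable function $C(d,r)$ with the following property. Let $X\dashrightarrow Y$ be a proper toric birational map of smooth toric varieties of dimension $d$, whose fans have at most $r$ rays. Let $m$ be a positive integer with no prime factor $\le C(d,r)$. Then there is a smooth toric orbifold obtained from each of $X$ and $Y$ by at most $C(d,r)$ ordinary toric blowings up and root constructions of orders prime to $m$. All the stabilizers that occur have order prime to $m$.
\end{theoremintro}

The constant does not depend on the coordinates of the rays. For example, once the characteristic exceeds a bound depending on $d$ alone, every monomial Cremona transformation of $\PP^d$ has a strong factorization through smooth Deligne--Mumford stacks, whatever its degree.

Some hypothesis on the units is necessary, even in dimension two, where both the unweighted and the weighted statements are elementary.

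\begin{theoremintro}[{See Theorem \ref{counter}}]
Let $\ell\ge5$ be a prime. There are two toric orbifolds, both obtained from $\bA^2$ by ordinary toric blowings up and $\ell$-th root constructions, which have no common modification obtained from each of them by these operations.
\end{theoremintro}

We do not prove Oda's conjecture over $\ZZ$ in any dimension $d\ge4$, and we do not know whether the restriction on $m$ in Theorem~2 can be made independent of $r$. Remark~\ref{limits} locates the obstacle.

The plan of the proof is that of \cite{AP}: make one fan compatible with the projection from an interior point, one cone at a time, and then rebuild it from the cone over its boundary. Lemmas~\ref{lift} and~\ref{shed} are versions with unit weights of the ray-centric subdivisions and the shedding of \cite{AP}. The new step is Lemma~\ref{lens}. It treats a cone as a hollow cell, matches the two sides of its boundary by induction, and only afterwards chooses an interior point from which the cell is filled. This reduces all the arithmetic conditions to finding points at which finitely many linear forms are units. For the induction to close, the two sequences of subdivisions must agree on a common subfan. Such synchronized sequences, and the coordinates of a fixed vector as a measure of a cone, are also used in \cite{TZ}.

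\section{Regular fans over subrings of the reals}

\subsection{Fans and towers}

\subsubsection{Lattices}
Throughout, $R$ is a subring of $\RR$ in which every finitely generated ideal is principal. A \emph{lattice} is a free $R$-module $N$ of finite rank, and $N_\RR=N\otimes_R\RR$. A vector or a linear form is \emph{primitive} if its coordinates generate the unit ideal, or equivalently if it is part of a basis. We write $\cone{e_1,\dots,e_k}$ for the real cone generated by the $e_i$.

\subsubsection{Regular fans}
A cone is \emph{regular} if it is generated by part of a basis of $N$. These generators are its \emph{vertices}; they are well defined up to positive units of $R$. A two-dimensional cone is an \emph{edge}. Fans are finite and need not be pure. A fan is \emph{regular} if all its cones are. We write $|A|$ for the support of a fan $A$, and $A|_P$ for the subfan of cones contained in a set $P$. The join of a ray $\cone{y}$ with a fan $\Lambda$ is denoted $y*\Lambda$.

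\subsubsection{Moves}
A \emph{move} on a regular fan is the star subdivision at a vector $\lambda_1e_1+\dots+\lambda_ke_k$, where $e_1,\dots,e_k$ are the vertices of a cone with $k\ge2$, and the $\lambda_i$ are positive units. This cone is the \emph{center} of the move. The resulting fan is regular. A \emph{tower} over $A$ is a finite sequence of moves starting from $A$; we use the same word for the resulting fan.

A tower over $A$ \emph{induces} a tower over any subfan, by omitting the moves whose centers lie outside it. Conversely, a tower over a subfan extends to $A$, by performing the same moves in $A$.

\subsubsection{Projective fans}
A fan is \emph{projective} if its support is a strictly convex polyhedral cone and its maximal cones are the domains of linearity of a convex function. Star subdivisions preserve projectivity: one lowers the value of the function slightly at the new vertex. For the same reason, if $A'$ is a tower over any regular fan $A$, then there is a continuous function on $|A|$ exhibiting the projectivity of $A'|_\kappa$ for all $\kappa\in A$ at once.

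\subsection{Rings with many units}

\subsubsection{The condition}
We say that $R$ satisfies $(U_k)$ if the following holds. For every lattice $N$, every nonempty open cone $\Omega\subset N_\RR$, and every collection of at most $k$ primitive linear forms on $N$, there is a vector $x\in N\cap\Omega$ at which all these forms take unit values.

For $m\ge1$, let $\ZZ_{(m)}$ be the ring of rational numbers with denominator prime to $m$. Thus $\ZZ_{(1)}=\QQ$.

\begin{lemma}\label{rings}
(i) If every prime factor of $m$ exceeds $k$, then $\ZZ_{(m)}$ satisfies $(U_k)$.

(ii) In the ring $\cO$ of all real algebraic integers, finitely generated ideals are principal and $(U_k)$ holds for every $k$.
\end{lemma}

\begin{proof}
(i) Write $N=\ZZ_{(m)}^n$. If $p>k$, then $k$ hyperplanes do not cover $\FF_p^n$. By the Chinese remainder theorem, all the forms are units at some $x_0\in\ZZ^n$. Take $x=x_0+tmz$, with $z\in\ZZ^n\cap\Omega$ and $t$ a large integer.

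(ii) Let $\mathfrak a$ be a nonzero ideal in the ring of integers of a number field $F\subset\RR$. Some power $\mathfrak a^h$ has a positive generator $\gamma$, and the real root $\gamma^{1/h}$ generates $\mathfrak a\cO$. This proves the first assertion.

Given primitive forms $\ell_1,\dots,\ell_k$ on $\cO^n$, choose a number field $F\subset\RR$, containing $\sqrt2$, such that they are defined and primitive over $\cO_F$. Let $V\subset\bA^n_{\cO_F}$ be the complement of their zero loci. We use the following case of Moret-Bailly's theorem \cite[Th\'eor\`eme 1.3]{MB}.

\emph{Let $V$ be an irreducible scheme which is smooth, separated, of finite type and surjective over $\Spec\cO_F$, with geometrically irreducible generic fiber. Let $v$ be a real place of $F$ which is not its only archimedean place, and let $\Omega_v\subset V(F_v)$ be open and nonempty. Then there are a finite extension $F'/F$, totally split at $v$, and a point of $V(\cO_{F'})$ whose images at the places over $v$ lie in $\Omega_v$.}

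Our $V$ is surjective over $\Spec\cO_F$ because the forms are primitive. Take $v$ to be the given embedding, set $\Omega_v=\Omega\cap V(\RR)$, and embed $F'$ in $\RR$ by any place over $v$.
\end{proof}

\subsubsection{A convention on bounds}\label{bounds}
Each construction below takes some fans as its input. A quantity is \emph{bounded} if it is at most a computable function of the rank of the lattice and the number of cones in the input, this function being independent of $R$. Each construction will perform a bounded number of moves and will invoke $(U_k)$ only for bounded $k$. Both properties persist when a bounded number of such constructions are performed in succession, and our proofs consist of such successions. In the rest of Sections 2--4 we assume that $R$ satisfies $(U_k)$ for the bounded values of $k$ that arise.

\subsection{Domination}

The next lemma is an analog of a result of De Concini and Procesi \cite{DP}. The Euclidean algorithm is replaced by $(U_3)$, which keeps the number of moves bounded.

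\begin{lemma}\label{adapt}
Let $T$ be a regular fan and $\ell$ a linear form on $N$. There is a tower over $T$ such that $\ell$ does not change sign on any of its cones.
\end{lemma}

\begin{proof}
Call an edge \emph{mixed} if $\ell$ has strictly opposite signs at its vertices, and call a vertex \emph{active} if it lies on a mixed edge. We must remove all mixed edges. Consider the finite set of nonzero ideals generated by subsets of the values of $\ell$ at the vertices of $T$. Order it totally, so that an ideal precedes all ideals strictly containing it. Every nonzero value of $\ell$ at a new vertex will generate an ideal of this set.

Choose an active vertex $b$ for which the ideal generated by $\beta=\ell(b)$ comes first. Treat the mixed edges $\cone{a,b}$ one by one as follows, where $\alpha=\ell(a)$.

If $(\alpha)=(\beta)$, insert $|\beta/\alpha|\,a+b$, on which $\ell$ vanishes. Otherwise, by the choice of $b$, the ideal $(\alpha,\beta)=(\delta)$ strictly contains $(\beta)$. Apply $(U_3)$ to the forms $\lambda$, $\mu$ and $(\alpha\lambda+\beta\mu)/\delta$. This gives positive units $\lambda,\mu$ such that $\ell(\lambda a+\mu b)$ generates $(\delta)$ and has the sign of $\beta$. Insert $\lambda a+\mu b$.

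After these moves $b$ is inactive. No inactive vertex has become active: a vertex with nonzero value which acquires a new neighbor lies in a cone containing a mixed edge, so it was already active. The ideals of the new active vertices come strictly after $(\beta)$. Hence the procedure terminates. There are boundedly many ideals, and treating one vertex at most doubles the number of vertices, so the number of moves is bounded.
\end{proof}

\begin{corollary}\label{dominate}
Let $S$ and $T$ be regular fans with the same support. There is a tower $T'$ over $T$ which refines $S$ and such that $T'|_\sigma$ is projective for every $\sigma\in S$.
\end{corollary}

\begin{proof}
Extend the vertices of each cone of $S$ to a basis, and apply Lemma~\ref{adapt} to all the forms in the dual bases. This gives a tower $T_1$ over $T$ refining $S$. Form in the same way a set $\mathcal L$ of linear forms from the cones of $T_1$, and apply the lemma to them to obtain a tower $T'$ over $T_1$.

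Let $\psi$ exhibit the projectivity of $T'$ over all cones of $T_1$, and set $\varphi=\sum_{\ell\in\mathcal L}|\ell|+\varepsilon\psi$. This function is linear on the cones of $T'$. Consider an interior wall of $T'|_\sigma$. If it lies in a wall of $T_1|_\sigma$, then $\sum|\ell|$ is strictly convex across it. Otherwise $\psi$ is strictly convex across it, and $\sum|\ell|$ is convex. Thus $\varphi$ exhibits the projectivity of $T'|_\sigma$ for small $\varepsilon>0$.
\end{proof}

\section{Fibered fans}

In this section $N$ has rank $n$, the vector $w\in N$ is primitive, and $\pi\colon N\to\overline N=N/Rw$ is the projection.

\subsection{Definitions}

\subsubsection{Regions}
A \emph{$w$-region} is a finite union $P$ of $n$-dimensional cones such that every line parallel to $w$ meets $P$ in a half-line $x+\RR_{\ge0}w$, all of whose points other than $x$ are interior to $P$. Then $\pi$ maps $\partial P$ bijectively onto $\overline N_\RR$. A strictly convex cone with $w$ in its interior is an example. If $A$ is a fan with support $P$, we set $\partial A=A|_{\partial P}$.

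\subsubsection{Fibered fans}
A regular fan $A$ whose support is a $w$-region is \emph{fibered along $w$} if $w$ is a vertex of $A$ and there is a regular fan $B$ in $\overline N$, the \emph{base}, such that $\pi$ takes every other vertex of $A$ to a vertex of $B$, and every cone of $A$ onto a cone of $B$. In particular, the images of these vertices are primitive, and $\pi$ identifies $\partial A$ with $B$.

\subsubsection{Transversality}\label{transversal}
The vector $w$ is \emph{transversal} to a regular cone $\cone{e_1,\dots,e_n}$ if all its coordinates in the basis $e_1,\dots,e_n$ are units. In this case $\pi$ takes the vertices of each facet to a basis of $\overline N$. The vector is transversal to a pure $n$-dimensional fan if it is transversal to all its maximal cones.

\subsection{Lifting and shedding}

\begin{lemma}\label{lift}
Let $A$ be fibered along $w$. Every move on $\partial A$ is induced by a tower over $A$ which is again fibered along $w$.
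\end{lemma}

\begin{proof}
View the move as a move on the base $B$, with center $\beta$ and new vertex $x$. List the cones of $A$ which map isomorphically onto $\beta$. Exactly one of them lies in $\partial A$. Subdivide them in any order, each at its point over $x$. None of them is a face of another, so each is still a cone when its turn comes. The coefficients are those of $x$, so these subdivisions are moves.

The vertices of a resulting cone, other than $w$, map to $x$ or to vertices of a single cone of $B$, and this cone contains $\beta$ if $x$ occurs. They do not cover all the vertices of $\beta$, since every cone on the list has been destroyed. Hence the image is a cone of the star subdivision of $B$.
\end{proof}

\begin{lemma}\label{shed}
Let $A$ be projective and fibered along $w$. Then $A$ is a tower over $w*\partial A$ in which every center is an edge containing $w$.
\end{lemma}

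\begin{proof}
We may assume $n\ge2$. Call an edge of $A$ \emph{vertical} if it has the form $\cone{e,e+cw}$ with vertices $e$ and $e+cw$, where $c>0$. By regularity, $c$ is a unit.

Fix a maximal cone $\beta$ of the base. A maximal cone of $A$ over $\beta$ has $n$ vertices, whereas $\beta$ has $n-1$ rays. So it is of one of two kinds. Either it has the vertex $w$ and one vertex over each ray of $\beta$, or it has a vertical edge over one ray and one vertex over each of the others.

Follow the half-line over an interior point of $\beta$. It passes through all these cones, and consecutive ones share a facet with one vertex over each ray. It starts on a facet in $\partial A$. Each cone of the second kind replaces one vertex $e$ of the current facet by $e+cw$, and the last cone is of the first kind. Every vertical edge over a ray of $\beta$ is used exactly once.

Let $\varphi$ be a convex function exhibiting the projectivity of $A$. The \emph{slope} of a vertical edge is the derivative of $\varphi$ on it in the direction $w$. It equals this derivative on every maximal cone containing the edge. By strict convexity, the edges met along each of the above half-lines have strictly increasing slopes.

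Now list all the vertical edges $\cone{e,e+cw}$ by increasing slope. Starting from the regular fan $w*\partial A$, subdivide $\cone{e,w}$ at $e+cw$ for each edge in turn. Over each $\beta$ these moves split off the cones of $A$ in the order just described. Hence the result is $A$.
\end{proof}

\section{Strong factorization}

\subsection{The main result}

\begin{theorem}\label{main}
There is a computable function $c(d,r)$ with the following property. Let $S$ and $T$ be regular fans in a lattice of rank $d$, with the same support and at most $r$ rays each. Let $Z$ be a common subfan. If $R$ satisfies $(U_{c(d,r)})$, then there are towers over $S$ and over $T$, of at most $c(d,r)$ moves, which end in the same fan and induce the same sequence of moves on $Z$.
\end{theorem}

\begin{corollary}\label{potential}
Two unimodular fans in $\ZZ^d$ with the same support have a common tower over $\cO_F$, for some number field $F\subset\RR$.
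\end{corollary}

\begin{proof}
Apply the theorem to $R=\cO$, using Lemma~\ref{rings}(ii). Let $F$ be generated by the coefficients of the finitely many moves. Absorbing these units into the generators, each move inserts a sum of vertices.
\end{proof}

We prove Theorem~\ref{main} together with the following statement.

\begin{theorem}\label{fibering}
Let $A$ be a regular projective fan of dimension $n$ in a lattice of rank $n$. Let $w$ be a vector in the interior of $|A|$ which is transversal to $A$. Then some tower over $A$ is fibered along $w$.
\end{theorem}

\subsubsection{The induction}
Let $(O_n)$ denote Theorem~\ref{main} for fans of dimension at most $n$, in lattices of any rank. Let $(F_n)$ denote Theorem~\ref{fibering} in dimension $n$. Both are understood with the bounds of \S\ref{bounds}, and both are trivial for $n=1$. Fix $n\ge2$ and assume $(O_{n-1})$ and $(F_{n-1})$.

\subsection{Filling a cone}

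\subsubsection{The two sides of a cone}\label{sides}
Let $\tau=\cone{e_1,\dots,e_n}$ be a regular cone in a lattice of rank $n$. Let $w=\sum q_ie_i$, where the $q_i$ are units and both signs occur. As in Morelli's cobordisms \cite{Morelli}, the boundary of $\tau$ has two sides. Let $\partial^+\tau$ be the union of the facets opposite to the $e_i$ with $q_i<0$, and let $\partial^-\tau$ be the union of the other facets. A line traveling in the direction $w$ enters $\tau$ through $\partial^-\tau$ and leaves through $\partial^+\tau$.

Since $\tau\cap\RR w=0$, the cone $\pi(\tau)$ is strictly convex. Each side maps bijectively onto it, and its faces give a regular fan there by \S\ref{transversal}. These two fans are projective, because the sides are the graphs of a concave and of a convex function.

\begin{lemma}\label{lens}
In the situation of \S\ref{sides}, let $\Lambda$ be a tower over the fan of proper faces of $\tau$. Then there exist

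(i) a tower $\Lambda'$ over $\Lambda$, whose two sides have the same image $K$ under $\pi$,

(ii) a vector $y$ in the interior of $\tau$, with unit coordinates,

(iii) a tower over $y*\Lambda'$, whose centers are edges containing $y$, such that $\pi$ takes all its vertices to vertices of $K$ and all its cones onto cones of $K$.
\end{lemma}

\begin{proof}
\emph{Step 1: matching the sides.} The images of the two sides of $\Lambda$ are regular fans with support $\pi(\tau)$. They share the image of $Z=\Lambda|_{\partial^+\tau\cap\partial^-\tau}$. By $(O_{n-1})$, they have towers with a common result $K^\circ$ which induce the same sequence of moves on $Z$. A move on one side whose center is not in $Z$ does not affect the other side. So the two towers can be interleaved into a single tower over $\Lambda$. The fan $K^\circ$ is projective, being a tower over a projective fan.

\emph{Step 2: choosing $y$.} The coordinates of $\tau$ are primitive forms, and so are the pullbacks by $\pi$ of the coordinates of the maximal cones of $K^\circ$. Choose $y$ in the interior of $\tau$ at which all of them are units. Then $u=\pi(y)$ is interior to $\pi(\tau)$ and transversal to $K^\circ$. By $(F_{n-1})$, some tower $K$ over $K^\circ$ is fibered along $u$. Performing its moves on both sides gives $\Lambda'$.

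\emph{Step 3: the structure of $K$.} By Lemma~\ref{shed}, $K$ is obtained from $u*\partial K$ by a sequence of $s\ge0$ moves, the $i$-th of which subdivides an edge $\cone{f_i,u}$ at $f_i'=f_i+c_iu$. Let $D_i$ be the union of the cones containing $u$ after $i$ moves, and set $K_i=K|_{D_i}$. Thus $K_0=K$, and $K_s$ is the closed star of $u$ in $K$.

The set $D_{i-1}$ is the union of $D_i$, which does not contain $f_i$, and of the cones containing $\cone{f_i,f'_i}$ that are created by the $i$-th move. The latter cones do not contain $u$, so they are never subdivided again and belong to $K$. Consequently:

(a) a cone of $K_{i-1}$ containing $f_i$ generates, together with $f'_i$, a cone of $K_{i-1}$;

(b) a cone of $K_{i-1}$ not containing $f_i$ belongs to $K_i$.

\emph{Step 4: filling.} Set $L_0=y*\Lambda'$. Obtain $L_i$ from $L_{i-1}$ by subdividing, in any order, all the edges $\cone{e,y}$ with $\pi(e)=f_i$, each at $e+c_iy$. These are moves, and the new vertices map to $f'_i$. So every vertex of $L_i$ maps to a vertex of $K$. We claim that for each cone $\eta\in L_i$ not containing $y$:
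\begin{equation}\label{invariant}
\pi(\eta)\in K,\qquad\text{and}\qquad \pi(\eta)\in K_i\ \text{ if }\ y*\eta\in L_i.
\end{equation}

This is clear for $i=0$. Assume it for $i-1$. The cones that get subdivided are the cones $y*\eta_0$ of $L_{i-1}$ with $f_i\in\pi(\eta_0)$. The vertices, other than $y$, of a cone in the subdivision of $y*\eta_0$ map to vertices of $\pi(\eta_0)$ or to $f'_i$. By (a), their images generate a cone of $K_{i-1}$. This proves the first assertion, and shows that $\pi(\eta)\in K_{i-1}$ whenever $y*\eta\in L_i$. No vertex over $f_i$ is adjacent to $y$ in $L_i$, so (b) gives the second assertion.

Finally, every cone of $K_s$ generates a cone of $K$ together with $u$. By \eqref{invariant}, all the cones of $L_s$ map onto cones of $K$.
\end{proof}

For a fan $K$ with few cones, Step 4 is the familiar way of commuting two star subdivisions, compare \cite{DK}. What matters here is that it does not depend on the order in which the boundary of $\tau$ was subdivided.

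\subsection{Proof of $(F_n)$}

\subsubsection{Step 1: ordering the cones}
Let $\varphi$ exhibit the projectivity of $A$. Number the maximal cones $\tau_0,\dots,\tau_t$ so that the derivative of $\varphi$ in the direction $w$ is nonincreasing. No wall of $A$ is parallel to $w$, so this derivative strictly increases whenever a general line in the direction $w$ crosses a wall. All these lines end in the cone containing $w$ in its interior, which is therefore $\tau_0$. Set $P_j=\tau_0\cup\dots\cup\tau_j$.

We claim that $P_j$ is a $w$-region. The inclusion $x+\RR_{\ge0}w\subset P_j$ holds for general $x\in P_j$, and hence for all $x\in P_j$, since $P_j$ is closed. For small $\varepsilon>0$, the point $x+\varepsilon w$ lies on no wall, so it is interior to $P_j$, and so are its further translates. Every line parallel to $w$ meets $\tau_0$, and none is contained in the strictly convex cone $|A|$. This proves the claim.

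For $j\ge1$, neither $w$ nor $-w$ lies in $\tau_j$, so \S\ref{sides} applies. Moreover,
\begin{equation}\label{attach}
\tau_j\cap P_{j-1}=\partial^+\tau_j\subset\partial P_{j-1}.
\end{equation}
Indeed, if $x\in\partial^+\tau_j$, then $x+\varepsilon w$ lies in $P_j$ but not in $\tau_j$, so $x\in P_{j-1}$. If $x\in\tau_j\smallsetminus\partial^+\tau_j$, then $x+\varepsilon w$ is interior to $\tau_j$ for small $\varepsilon$, so $x\notin P_{j-1}$.

\subsubsection{Step 2: adding one cone}
We show by induction on $j$ that $A_j=A|_{P_j}$ has a tower fibered along $w$. For $j=0$, subdivide $\tau_0$ at $w$.

Suppose that such a tower over $A_{j-1}$ is given. Let $H$ be the fan obtained from $A_j$ by deleting the single cone $\tau_j$ and keeping its proper faces. Extend the given tower to $H$, and let $\Lambda$ be the induced tower over the proper faces of $\tau_j$. Lemma~\ref{lens} provides $\Lambda'$, $K$ and $y$.

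Continue the tower over $H$ by the moves leading from $\Lambda$ to $\Lambda'$. By \eqref{attach}, such a move affects the fan on $P_{j-1}$ only if its center lies in $\partial^+\tau_j$. In that case it is a move on the boundary of that fan, and we replace it by the tower of Lemma~\ref{lift}. The additional centers are not contained in $\partial P_{j-1}$, so they do not affect $\partial\tau_j$. We obtain a tower $H'$ over $H$ which restricts to $\Lambda'$ on $\partial\tau_j$, and to a fibered fan on $P_{j-1}$. Its base $B$ satisfies $B|_{\pi(\tau_j)}=K$.

Now start again from $A_j$. First subdivide $\tau_j$ at $y$, and then perform all the moves leading from $H$ to $H'$. The result is $H'\cup(y*\Lambda')$. Finish with the moves of Lemma~\ref{lens}(iii), which leave $H'$ unchanged. The resulting fan is fibered along $w$ with base $B$. This completes the induction on $j$ and proves $(F_n)$.

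\subsection{Proof of $(O_n)$}

Let $\Sigma$ be the set of $n$-dimensional cones of $S$ which do not belong to $Z$. Let $Q$ be the union of the cones of $S$ of dimension less than $n$.

\subsubsection{Step 1: fibering $T$}
Apply Corollary~\ref{dominate} to $T$. Then treat the cones $\sigma\in\Sigma$ in turn, working in the lattice spanned by the vertices of $\sigma$. Choose a vector $w_\sigma$ in the interior of $\sigma$ which is transversal both to $\sigma$ and to the current subdivision of $\sigma$. By $(F_n)$, further moves make this subdivision fibered along $w_\sigma$.

Some of these moves may have centers on the boundary of a cone $\sigma'$ treated earlier. Accompany each such move by the additional moves of Lemma~\ref{lift} in $\sigma'$. Their centers are not contained in $\partial\sigma'$, and $\sigma'$ is maximal in $S$, so they affect nothing outside $\sigma'$.

We obtain a tower $T_1$ over $T$ which refines $S$, such that $T_1|_\sigma$ is projective and fibered along $w_\sigma$ for every $\sigma\in\Sigma$. Let $Z_1$ be the induced tower over $Z$.

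\subsubsection{Step 2: coning $S$}
Subdivide $S$ at all the $w_\sigma$, and then perform the moves leading from $Z$ to $Z_1$. Call the result $S_1$. For $\sigma\in\Sigma$ we have $|Z|\cap\sigma\subset\partial\sigma$. Hence $S_1|_\sigma$ is the join of $w_\sigma$ with its boundary. The fans $S_1$ and $T_1$ share the subfan $Z_1$.

\subsubsection{Step 3: matching the skeleton}
Apply $(O_{n-1})$ to $S_1|_Q$ and $T_1|_Q$, with the common subfan $Z_1|_Q$. Extend the two towers to $S_1$ and $T_1$. On the side of $T_1$, accompany each move by the additional moves of Lemma~\ref{lift} in the cones of $\Sigma$. Denote the results by $S_2$ and $T_2$.

These towers induce the same sequence of moves on $Z_1$, so $S_2$ and $T_2$ agree on $Q\cup|Z|$. For $\sigma\in\Sigma$, the fan $T_2|_\sigma$ is projective and fibered along $w_\sigma$, and
\[
S_2|_\sigma=w_\sigma*\partial(T_2|_\sigma).
\]
By Lemma~\ref{shed}, $T_2$ is a tower over $S_2$. Each of its centers contains some $w_\sigma$, so none lies in $|Z|$. This proves $(O_n)$, and completes the proof of Theorems~\ref{main} and~\ref{fibering}. \qed

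\begin{remark}\label{limits}
Over $\ZZ$, Lemma~\ref{adapt} still holds, without the bound, by \cite{DP}. The only other uses of $(U_k)$ are the choices of the transversal vectors $w_\sigma$ and $y$. Such vectors rarely exist over $\ZZ$. Over $\ZZ_{(p)}$, the vector $y$ must avoid, modulo $p$, walls inherited from all the previously treated cones. This is the source of the dependence on $r$.
\end{remark}

\section{Kummer blowings up of toric orbifolds}

\subsection{Roots of orders prime to $m$}

\subsubsection{Stacky fans}\label{stacky}
Fix a base field. A smooth toric orbifold is given by a simplicial fan in $\ZZ^d$ together with a nonzero lattice vector $b_\rho$ on each ray $\rho$, see \cite{BCS,Bergh}. The stabilizer along the orbit of a cone is a diagonalizable group. Its order is the index of the subgroup generated by the $b_\rho$ of this cone in its saturation.

The $k$-th root construction along the divisor of $\rho$ replaces $b_\rho$ by $kb_\rho$. The ordinary blowing up of the intersection of the divisors of $\rho_1,\dots,\rho_j$ is the star subdivision with new vector $b_{\rho_1}+\dots+b_{\rho_j}$. When the orders involved are invertible in the base field, both operations are Kummer blowings up along monomial centers in the sense of \cite{ATW}.

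\begin{theorem}\label{tame}
There is a computable function $C(d,r)$ with the following property. Let $m$ be a positive integer with no prime factor $\le C(d,r)$. Let $X$ and $Y$ be smooth toric orbifolds of dimension $d$, with stabilizers of order prime to $m$, whose fans have the same support and at most $r$ rays each. Then some smooth toric orbifold is obtained from each of $X$ and $Y$ by at most $C(d,r)$ ordinary toric blowings up and root constructions of orders prime to $m$. All the intermediate orbifolds have stabilizers of order prime to $m$.
\end{theorem}

\begin{proof}
Set $R=\ZZ_{(m)}$. The condition on the stabilizers says that both fans are regular over $R$, with the $b_\rho$ as vertices. If $C\ge c(d,r)$, then Lemma~\ref{rings}(i) and Theorem~\ref{main} give a common tower.

Consider a move inserting the ray through $\sum\lambda_ib_{\rho_i}$. After clearing denominators, the $\lambda_i$ are positive integers prime to $m$. Realize the move by taking $\lambda_i$-th roots along the divisors of the $\rho_i$ and then blowing up their intersection. The new distinguished vectors are again the vertices of a regular fan over $R$, so the stabilizers have order prime to $m$.

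At the end the two stacky fans have the same cones, and their distinguished vectors on each ray differ by a positive unit of $R$. One more root of order prime to $m$ on each side makes these vectors equal. The total number of operations is bounded in terms of $d$ and $r$, and we take $C$ to exceed this bound.
\end{proof}

In characteristic $p>C(d,r)$, taking $m=p$ gives a factorization through Deligne--Mumford stacks.

\subsection{Roots of a single prime order}

\subsubsection{The example}
Let $\ell\ge5$ be a prime, and let $e_1,e_2$ be the standard basis of $L_0=\ZZ^2$. Let $X_0$ be the blowing up of $\bA^2$ at the origin. Let $X_1$ be the orbifold obtained from $\bA^2$ by replacing $e_1$ with $\ell e_1$ and then inserting $\ell e_1+ke_2$, for $k=1,\dots,\ell$, by ordinary blowings up.

The proof below uses a ray along which two lattices cannot be made regular at the same time. This is the mechanism of Abhyankar's counterexample to simultaneous resolution \cite{Abhyankar}. We turn it into an obstruction to factorization by means of a tree.

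\begin{theorem}\label{counter}
The fans of $X_0$ and $X_1$ have no common tower over $R=\ZZ[1/\ell]$. In particular, no orbifold is obtained from both $X_0$ and $X_1$ by ordinary toric blowings up and $\ell$-th root constructions along toric divisors.
\end{theorem}

\begin{proof}
Let $f\colon L_0\to\FF_\ell$ be the reduction of the first coordinate, and let $L_1=\ZZ\ell e_1\oplus\ZZ e_2$ be its kernel. Set $\sigma_0=\cone{e_1,e_1+e_2}$.

\emph{Step 1: a ray.} Call a cone generated by a basis $a,b$ of $L_0$ \emph{bad} if $f(a)$, $f(b)$ and $f(a+b)$ are all nonzero. The cone $\sigma_0$ is bad, since $\ell\ne2$. If $\cone{a,b}$ is bad, then so is one of its halves $\cone{a,a+b}$ and $\cone{a+b,b}$. Indeed,
\[
f(2a+b)+f(a+2b)=3f(a+b)\ne0.
\]
Choose an infinite chain of bad cones starting at $\sigma_0$, each a half of the previous one. Their intersection is a ray $\xi$. It is irrational. Otherwise the chain would end in the cones $\cone{a,b+ka}$, $k\ge0$, and one of the values $f(b+ka)$ would vanish.

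An $L_0$-unimodular two-dimensional cone properly contained in another one lies in one of its halves. It follows that every $L_0$-unimodular cone $\tau$ with $\xi\subset\tau\subset\sigma_0$ belongs to the chain. In particular, neither of its primitive generators lies in $L_1$.

\emph{Step 2: the tree.} Let $\mathcal T$ be the tree of homothety classes of $\ZZ_\ell$-lattices in $\QQ_\ell^2$, see \cite[Chapter II, \S1]{Serre}. The classes of $L_0$ and $L_1$ are the ends of an edge $E$. A cone $\tau=\cone{a,b}$ which is regular over $R$ determines a line $\mathcal T_\tau$ in the tree, through the classes of $\ZZ_\ell a\oplus\ZZ_\ell\ell^kb$ for $k\in\ZZ$.

We claim that $\mathcal T_\tau$ does not contain $E$ when $\xi\subset\tau\subset\sigma_0$. Suppose that it does. Take $a,b$ to be primitive in $L_0$. Their determinant is a power of $\ell$ up to sign. It is also an $\ell$-adic unit, because the class of $L_0$ lies on $\mathcal T_\tau$. So $a,b$ is a basis of $L_0$. The lattice $L_1\otimes\ZZ_\ell$ is diagonal in this basis and has index $\ell$, so it contains $a$ or $b$. This contradicts Step 1.

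\emph{Step 3: conclusion.} A move subdivides $\tau$ at $a+b$, for a suitable $R$-basis $a,b$ generating $\tau$. The class of $\ZZ_\ell a\oplus\ZZ_\ell b$ lies on $\mathcal T_\tau$ and on the lines of both new cones. By Step 2, as long as the cone containing $\xi$ lies in $\sigma_0$, its line stays in the same component of the complement of the open edge $E$.

In the fan of $X_0$, the cone containing $\xi$ is $\sigma_0$, and its line passes through the class of $L_0$. In the fan of $X_1$, this cone lies in $\sigma_0$ and is generated by a basis of $L_1$, so its line passes through the class of $L_1$. These classes lie in different components. Hence the cones containing $\xi$ are different in any two towers over these fans.
\end{proof}

Multiplying by $\bA^{d-2}$ gives a counterexample in every dimension $d\ge2$, since a common tower would induce one on a two-dimensional face.

\end{document}
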